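# A short proof of the Ginibre–Velo theorem on modified wave operators for long range Hartree equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo constructed modified wave operators for large data for Hartree type equations in the whole long range regime $0<\gamma\le1$. We give a short, self-contained proof of their theorem, with the same data, spaces, phase and rates. Mollifying one term of the asymptotic expansion gives an explicit approximate solution. One backward bootstrap then corrects it to an exact solution.

## 1. The theorem

Let $n\ge3$, $0<\mu\le n-2$, $0<\gamma\le1$, $\lambda\in\mathbb R$ and $\omega=(-\Delta)^{1/2}$. We study
$$i\partial_tu+\tfrac12\Delta u=\lambda t^{\mu-\gamma}\big(\omega^{\mu-n}|u|^2\big)u,\qquad x\in\mathbb R^n. \tag{H}$$
Put
$$(MDv)(x)=(it)^{-n/2}e^{i|x|^2/2t}v(x/t),\qquad g(w,q)=\lambda\omega^{\mu-n}\operatorname{Re}(w\bar q),\qquad B_\varphi=\nabla\varphi\cdot\nabla+\tfrac12(\Delta\varphi).$$
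For real $\varphi$, the operator $B_\varphi$ is skew-symmetric. Substitution shows that $u=MDe^{-i\varphi}w$ solves (H) if
$$\partial_tw=t^{-2}\big(\tfrac i2\Delta+B_\varphi\big)w,\qquad \partial_t\varphi=\tfrac12t^{-2}|\nabla\varphi|^2+t^{-\gamma}g(w,w). \tag{S}$$

**Spaces.** We write $\|\cdot\|_s$ for the $H^s$ norm, taken as $\sum_{|\alpha|\le s}\|\partial^\alpha\cdot\|_{L^2}$ for integers $s\ge0$. Let $d=[n/2]+1$. For integers $L\ge d-1$, let $Y^L$ be the Banach space of real functions with norm
$$|\varphi|_L=\|\varphi\|_{L^\infty}+\sum_{d\le|\beta|\le L+2}\|\partial^\beta\varphi\|_0 .$$
This is the space $Y^L$ of [GV2]; see §2.2. Let $\mathcal X^s(I)=\{MDv:v\in C(I;H^s)\}$, with the topologies carried by $v$. The operator $J=x+it\nabla$ satisfies $JMD=MD\,i\nabla$, so $\|\langle J\rangle^sMDv\|_0\simeq\|v\|_s$.

**Indices.** Fix integers $k\le\ell$ with
$$\ell>n/2,\qquad \ell+2+\mu\le\min(n/2+2k,\;n+k),\qquad k>n/2\ \text{ if }\ \ell+2+\mu=n+k. \tag{1}$$
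Every admissible pair of [GV2] satisfies (1), and (1) implies $k\ge2$. Fix an integer $p\ge0$ with $\kappa:=(p+2)\gamma-1>0$. Put
$$K=k+\max(p+1,2),\qquad Z^\nu=H^{k+\nu}\times Y^{\ell+\nu}.$$

**The profile.** Given $w_+$, set $w_0=w_+$ and define successively $\varphi_0,w_1,\varphi_1,\dots,w_p,\varphi_p$ by
$$\begin{aligned}
w_m(t)&=-\int_t^\infty\tau^{-2}\sum_{j+j'=m-1}B_{\varphi_j}w_{j'}\,d\tau\qquad(m\ge1),\\
\varphi_m(t)&=\int_1^t\Big(\frac1{2\tau^2}\sum_{j+j'=m-1}\nabla\varphi_j\cdot\nabla\varphi_{j'}+\tau^{-\gamma}\sum_{j+j'=m}g(w_j,w_{j'})\Big)d\tau .
\end{aligned}\tag{2}$$
Put $W=\sum_{m\le p}w_m$ and $\phi=\sum_{m\le p}\varphi_m$. These are $W_p$ and $\phi_p$ of [GV2]. The rates used there are
$$h_0(t)=\int_1^t\tau^{-\gamma}d\tau,\qquad h(t)=\frac{h_0(t)}t+\frac{t^{-\gamma}}\gamma,\qquad P_p(t)=\int_1^\infty\tau^{-\gamma}h(\max(t,\tau))\,h(\tau)^p\,d\tau .$$

Constants implied by $\lesssim$ depend only on $n,\mu,\lambda,k,\ell,p$. Constants $A$ may also depend on the bound $a$ below, and may change from line to line. Neither kind depends on $\gamma\in(\frac1{p+2},1]$.

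**Theorem** ([GV2, Proposition 7.5]). *Let $a>0$. There is $T\ge2$, given by an equation $A\kappa^{-1}h(T)=1$, such that the following holds whenever $w_+=\widehat{u_+}$ satisfies $\|w_+\|_K\le a$.*

**(i)** *The system (S) has exactly one solution with*
$$(w,\varphi/h_0)\in(C\cap L^\infty)([T,\infty);Z^0),\tag{3}$$
$$\|w(t)-w_+\|_{k-1}+|\varphi(t)-\phi(t)|_{\ell-1}\to0\quad\text{as }t\to\infty.\tag{4}$$
*It satisfies $h_0\|w-W\|_k\to0$, $\|w-w_+\|_k\le Ah$ and $|\varphi-\phi|_\ell\le AP_p$. The function $u=\Omega u_+:=MDe^{-i\varphi}w$ belongs to $\mathcal X^k([T,\infty))$ and solves (H).*

**(ii)** *The wave operator $\Omega$ is injective.*

**(iii)** *Suppose $\|\widehat{u_+^N}\|_K\le a$ and $u_+^N\to u_+$ in $L^2$, and let $I\subset[T,\infty)$ be compact. Then $\Omega u_+^N\to\Omega u_+$ in norm in $\mathcal X^s(I)$ for all $s<k$, weak-$*$ in $\mathcal X^k(I)$, and weakly in $MDH^k$ for each $t$.*

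**(iv)** *With $A'=\kappa^{1-k}A$, for $t\ge T$,*
$$\big\|\langle J\rangle^k\big(e^{i\phi(t,x/t)}u(t)-MDw_+\big)\big\|_0\le A'P_p(t).$$

**(v)** *Let $\sigma=n/2-n/r$ satisfy $0\le\sigma\le\min(k,n/2)$, with $\sigma<n/2$ if $k=n/2$. Then for $t\ge T$,*
$$\big\|u(t)-e^{-i\phi(t,x/t)}MDw_+\big\|_{L^r}\le A't^{-\sigma}P_p(t).$$

**A misprint in the original statement.** Condition (7.14) of [GV2] is printed as $h_0\|w-w_+\|_{k-1}\to0$. The proof there yields this with $W$ in place of $w_+$. For $\gamma>1/2$ the printed form also holds, by (i). For $\gamma\le1/2$ it is false in general, as we check at the end of §7. Either form implies the condition on $w$ in (4), so our uniqueness statement covers both.

### Previous work

Ginibre and Ozawa [GO] treated small data for $\gamma=1$. Ginibre and Velo treated large data for $1/2<\gamma<1$ in [GV1], for all $0<\gamma\le1$ in [GV2], and in Gevrey classes in [GV3].

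For $\mu=\gamma$, Nakanishi [Na] removed the loss of derivatives between $w_+$ and $w$ when $1/2<\gamma\le1$. Ginibre and Velo gave a simpler proof for $1/2<\gamma<1$ in [GV4] and reached $1/3<\gamma<1/2$ in [GV5], where they note that the method becomes increasingly cumbersome as $\gamma$ decreases. These results need less regularity than the theorem above, but they do not cover its range.

Recent work for small $\gamma$ concerns other problems: the forward problem for small data [HX], and power nonlinearities with small analytic data [SW]. To my knowledge, [GV2], which relies on [GV1], is the only previous proof of the full theorem.

### What is new

The contribution is the proof. It is still an energy method for (S), but it avoids most of the constructions of [GV2].

1. **No auxiliary transport equations.** The profile $(W,\phi)$ cannot serve directly as an approximate solution, because $\Delta w_p$ need not lie in $H^k$. Ginibre and Velo work instead with the solutions of two transport equations (their Propositions 5.2–5.4). We mollify the single term $w_p$ at a time-dependent scale.
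2. **No Cauchy theory for (S) or (H).** We solve an ordinary differential equation in $Z^0$ backward in time, under one bootstrap hypothesis. This makes the estimates triangular, and only one limit is taken. It replaces their Propositions 4.1, 6.2 and 6.3(1)–(2).
3. **No gauge covariance theory.** One weighted Gronwall inequality gives both uniqueness and continuity. Injectivity is read off from the asymptotics.
4. **One family of time weights** replaces the four families and thirteen relations of their Lemma 3.6.

There are also three small gains. Uniqueness holds under the weaker condition (4). Part (iii) needs convergence of $w_+$ only in $L^2$, rather than in $H^{k+p-1}$. The extra admissibility condition of [GV2] for even $n$ is not needed.

Several ideas are borrowed. The system (S) goes back to Hayashi and Naumkin [HN]. The use of logarithmic convexity in Lemma 1 and the density identity in §7 come from [GV2]. Time-dependent smoothing is applied to the potential in [GV4, GV5, HX]. The regularization in §5 is the classical one for symmetric hyperbolic systems [Ta]. No result of these works is used in the proof.

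## 2. Elementary estimates

### 2.1. Time weights

For $t\ge1$ and integers $m\ge0$, put
$$e_m(t)=\frac1t\Big(1+\int_1^t\tau^{-m\gamma}d\tau\Big),\qquad P(t)=\int_t^\infty e_1e_{p+1}\,d\tau .$$
The definition gives $1=e_0\ge e_1\ge e_2\ge\cdots$ and $h_0/t\le e_1\le h$. It also gives
$$\max(t^{-1},t^{-m\gamma})\le e_m\le t^{-\min(1,m\gamma)}(1+\log t),\qquad te_m'=t^{-m\gamma}-e_m\in[-e_m,0].\tag{5}$$

**Lemma 1.** *For $j,m\ge1$:*

- (a) $e_je_m\le e_1e_{j+m-1}\le e_{j+m}$.
- (b) $\int_t^\infty e_m\,d\tau/\tau\lesssim e_m(t)$ *and* $\int_1^te_1e_m\,d\tau\lesssim te_{m+1}(t)$.
- (c) $e_1\le P\lesssim\kappa^{-1}te_1e_{p+1}$, *and* $P\lesssim P_p$ *for* $t\ge2$.

*Proof.* By Cauchy–Schwarz, $e_m^2\le e_{m-1}e_{m+1}$. Hence $e_je_m\le e_{j-1}e_{m+1}$ for $1\le j\le m$, which gives (a).

The first bound in (b) follows by integrating $e_m/t=t^{-1-m\gamma}-e_m'$. Next, (5) gives
$$e_1e_m=\frac{m+1}{m\gamma}\,t^{-(m+1)\gamma}-\Gamma',\qquad \Gamma=te_1e_m+\frac{t^{1-\gamma}e_m}{\gamma}+\frac{t^{1-m\gamma}e_1}{m\gamma},$$
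and $0\le\Gamma\lesssim te_1e_m$. Integration over $[1,t]$ gives the second bound in (b). Integration over $[t,\infty)$ with $m=p+1$ gives $P\lesssim\kappa^{-1}te_1e_{p+1}$.

Since $-e_1'\le e_1/t\le e_1e_{p+1}$, we have $e_1\le P$. Finally, $h'=-h_0/t^2$ and $h\ge t^{-\gamma}$, so for $t\ge2$,
$$-P_p'=t^{-2}h_0\int_1^t\tau^{-\gamma}h^p\,d\tau\gtrsim e_1e_{p+1}.$$
Integrating gives $P\lesssim P_p$. ∎

By (b), $e_1/t$ is integrable on $[1,\infty)$. We shall use Gronwall's inequality in the form
$$|y'|\le At^{-1}e_1y+r\ \text{ on }[t_1,t_0]\quad\Longrightarrow\quad y(t_1)\le A\Big(y(t_0)+\int_{t_1}^{t_0}r\Big).\tag{6}$$

### 2.2. Products

Let $S_\varepsilon$ be convolution with $\varepsilon^{-n}\chi(x/\varepsilon)$, where $\chi\in C_c^\infty$ is even, nonnegative and of integral one. Put $S_0=1$. These operators are symmetric and do not increase the norms of $H^s$ or $Y^L$.

Besides the Sobolev and Rellich embeddings, we use three textbook facts.

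- **Sobolev product law** [H1, Theorem 8.3.1]. Let $s_1,s_2\ge0$ and $s_1+s_2>0$. Suppose $s\le\min(s_1,s_2)$ and $s\le s_1+s_2-n/2$, with at least one of these two inequalities strict. Then $\|wq\|_s\lesssim\|w\|_{s_1}\|q\|_{s_2}$.
- **Gagliardo–Nirenberg inequality** [Ni]. For $0\le j\le N$ and $N\ge1$, $\|\nabla^j\varphi\|_{L^{2N/j}}\lesssim\|\varphi\|_{L^\infty}^{1-j/N}\|\nabla^N\varphi\|_0^{j/N}$.
- **Friedrichs' lemma** [H2, Lemma 17.1.5]. If $b$ is Lipschitz and $\zeta\in L^2$, then $\|[S_\varepsilon,b\,\partial_j]\zeta\|_0\lesssim\|\nabla b\|_{L^\infty}\|\zeta\|_0$, and the left side tends to zero with $\varepsilon$.

Split $\varphi\in Y^L$ into low and high frequencies, $\varphi=\varphi^\flat+\varphi^\sharp$, with a fixed smooth cutoff. Then $\varphi^\sharp\in H^{L+2}$. All derivatives of $\varphi^\flat$ are bounded, and those of order at least $d$ lie in $L^2$. Each of the corresponding norms is $\lesssim|\varphi|_L$. In particular,
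$$Y^{d-1}\subset W^{1,\infty},\qquad Y^\ell\subset W^{2,\infty}.$$
By Gagliardo–Nirenberg, $\nabla\varphi\in L^{2d}\cap L^\infty$. This controls the additional norm $\|\nabla\varphi\|_{L^{r_0}}$, $r_0\in\{2n,\infty\}$, that [GV2] includes in $Y^L$. So the two definitions agree.

For $w\in H^s$, call $s-|\alpha|$ the *reserve* of $\partial^\alpha w$. For $\varphi\in Y^L$, call $L+2-|\alpha|$ the reserve of $\partial^\alpha\varphi$.

**Counting rule.** *If the two factors have nonnegative reserves whose sum is at least $d$, then*
$$\|\partial^\alpha\varphi\,\partial^\beta w\|_0\lesssim|\varphi|_L\|w\|_s,\qquad \|\partial^\alpha\varphi\,\partial^\beta\psi\|_0\lesssim|\varphi|_L|\psi|_{L'},$$
*where the second bound also requires $|\alpha|+|\beta|\ge d$.*

To see this, split the phases. A product with no low frequency phase is covered by the product law with target space $L^2$. A product with exactly one is of type $L^\infty\cdot L^2$. For $\partial^\alpha\varphi^\flat\,\partial^\beta\psi^\flat$, use Hölder and Gagliardo–Nirenberg with $N=|\alpha|+|\beta|$.

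**Lemma 2.** *For integers $-1\le\nu\le p+1$,*
$$\|B_\varphi w\|_{k+\nu}\lesssim|\varphi|_{\ell+\nu}\|w\|_{k+\nu+1},\tag{7}$$
$$|\nabla\varphi\cdot\nabla\psi|_{\ell+\nu}\lesssim|\varphi|_{\ell+\nu+1}|\psi|_{\ell+\nu+1},\tag{8}$$
$$|g(q,w)|_{\ell+\nu}\lesssim\|q\|_{k+\nu}\|w\|_{k+\max(\nu,0)},\tag{9}$$
$$\|(e^{i\varphi}-1)w\|_k\lesssim|\varphi|_\ell(1+|\varphi|_\ell)^{k-1}\|w\|_k.\tag{10}$$

*Proof.* Expand the derivatives in (7) and (8) by Leibniz' rule. All reserves are nonnegative, because $k\le\ell$. Their sums are at least $\ell+\nu+1$ and $\ell+\nu+2$ respectively, so the counting rule applies. The $L^\infty$ part of (8) follows from $Y^{d-1}\subset W^{1,\infty}$.

For (9), let $\rho=\operatorname{Re}(q\bar w)$, so that $|\hat\rho|\lesssim\|q\|_0\|w\|_0$. On $\{|\xi|\le1\}$ we have $|\xi|^{\mu-n}\in L^1$ and $|\xi|^{d+\mu-n}\in L^2$. This bounds the low frequencies of $g$. The high frequencies are bounded in $H^{\ell+\nu+2}$, hence in $Y^{\ell+\nu}$, by $\|\rho\|_s$ with $s=\ell+\nu+2+\mu-n$. Take $s_1=k+\nu$ and $s_2=k+\max(\nu,0)$. By (1), $s\le s_1\le s_2$ and $s\le s_1+s_2-n/2$. If $s=s_1$, then $k>n/2$, so the last inequality is strict. The product law now gives (9).

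For (10), let $c_s$ be the norm of multiplication by $e^{i\varphi}-1$ on $H^s$. Then $c_0\le\min(2,|\varphi|_\ell)$. For integers $0\le s<k$, the counting rule gives $\|w\nabla\varphi\|_s\lesssim|\varphi|_\ell\|w\|_s$. The identity
$$\nabla\big((e^{i\varphi}-1)w\big)=(e^{i\varphi}-1)(\nabla w+iw\nabla\varphi)+iw\nabla\varphi$$
then yields $c_{s+1}\lesssim(1+|\varphi|_\ell)c_s+|\varphi|_\ell$. Induction gives (10). ∎

By (10), the map $(w,\varphi)\mapsto e^{-i\varphi}w$ from $Z^0$ to $H^k$ is continuous, and bounded on bounded sets.

## 3. The energy inequality

Write (S) as $\partial_tU=F(U)$, suppressing the dependence on $t$. Given $U_*=(w_*,\varphi_*)$ and $R=(q,\psi)$, put $G(R)=F(U_*+R)-F(U_*)$. With $\varphi=\varphi_*+\psi$, its components are
$$\begin{aligned}
G_1&=t^{-2}\big(\tfrac i2\Delta q+B_\varphi q+B_\psi w_*\big),\\
G_2&=t^{-2}\big(\nabla\varphi_*\cdot\nabla\psi+\tfrac12|\nabla\psi|^2\big)+t^{-\gamma}g(q,2w_*+q).
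\end{aligned}$$

**Lemma 3.** *Let $\nu\in\{-1,0\}$, let $\varepsilon\ge0$, and let $I\subset[1,\infty)$ be a compact interval. Let $U_*\in C(I;Z^{\nu+1})$ and $f\in C(I;Z^0)$. Suppose that $R:I\to Z^0$ is bounded, is continuous with values in distributions, and solves*
$$\partial_tR=S_\varepsilon G(S_\varepsilon R)+f.\tag{11}$$
*Then $R\in C(I;Z^\nu)$. The functions $y=\|q\|_{k+\nu}$ and $z=|\psi|_{\ell+\nu}$ are Lipschitz, and almost everywhere*
$$|y'|\lesssim t^{-2}by+t^{-2}cz+\|f_1\|_k,\qquad |z'|\lesssim t^{-2}bz+t^{-\gamma}cy+|f_2|_\ell,\tag{12}$$
*where $b=|\varphi_*|_{\ell+\nu+1}+|\psi|_\ell$ and $c=\|w_*\|_{k+\nu+1}+\|q\|_k$.*

*Proof.* Let $|\alpha|\le k+\nu$ and $d\le|\beta|\le\ell+\nu+2$. We claim that
$$\begin{aligned}
\partial^\alpha G_1&=t^{-2}(\tfrac i2\Delta+B_\varphi)\partial^\alpha q+r_1,&\quad\|r_1\|_0&\lesssim t^{-2}(by+cz),\\
\partial^\beta G_2&=t^{-2}B_\varphi\partial^\beta\psi+r_2,&\quad\|r_2\|_0&\lesssim t^{-2}bz+t^{-\gamma}cy .
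\end{aligned}\tag{13}$$
By mollification it suffices to check this for smooth functions. The terms $B_\psi w_*$ and $g(q,2w_*+q)$ are covered by (7) and (9). By Leibniz' rule, every other term of $r_1$ or $r_2$ is a constant multiple of $t^{-2}$ times one of the following products, where $\partial^j$ denotes a derivative of order $j$.

| Product | Orders | Spaces | Sum of reserves |
|---|---|---|---|
| $\partial^j\varphi\,\partial^{j'}q$ | $j\ge2$, $j+j'\le k+\nu+2$ | $Y^\ell\times H^{k+\nu}$ | $\ge\ell$ |
| $\partial^j\varphi_*\,\partial^{j'}\psi$ | $j\ge2$, $j'\ge1$, $d\le j+j'\le\ell+\nu+4$ | $Y^{\ell+\nu+1}\times Y^{\ell+\nu}$ | $\ge\ell+\nu+1$ |
| $\partial^j\psi\,\partial^{j'}\psi$ | $j,j'\ge2$, $d\le j+j'\le\ell+\nu+4$ | $Y^\ell\times Y^{\ell+\nu}$ | $\ge\ell$ |

All reserves are nonnegative and $\ell\ge d$, so the counting rule proves (13).

By (9) and $Y^{\ell-1}\subset W^{1,\infty}$, we also have $\|G_2\|_{L^\infty}\lesssim t^{-2}bz+t^{-\gamma}cy$. So $\psi$ is Lipschitz with values in $L^\infty$, and the $L^\infty$ part of $z$ obeys (12).

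Now let $\zeta$ be one of the functions $\partial^\alpha q$, $\partial^\beta\psi$. Apply (13) with $S_\varepsilon R$ in place of $R$, so that now $\varphi=\varphi_*+S_\varepsilon\psi$. This gives
$$\partial_t\zeta=t^{-2}S_\varepsilon\mathcal LS_\varepsilon\zeta+r.$$
Here $\mathcal L$ is $\frac i2\Delta+B_\varphi$ or $B_\varphi$, and $\|r\|_0$ is bounded by the corresponding right side of (12). Since $\mathcal L$ is skew-symmetric,
$$\big|\,\|\zeta(t_2)\|_0-\|\zeta(t_1)\|_0\big|\le\int_{t_1}^{t_2}\|r\|_0\,dt\qquad(t_1\le t_2).\tag{14}$$
For $\varepsilon>0$ this is immediate, because $S_\varepsilon\mathcal LS_\varepsilon$ is bounded on $L^2$. For $\varepsilon=0$, apply skew-symmetry to the smooth function $S_\eta\zeta$. It solves the same equation with source $S_\eta r+t^{-2}[S_\eta,B_\varphi]\zeta$. Since $\varphi$ is bounded in $W^{2,\infty}$, Friedrichs' lemma and dominated convergence give (14) as $\eta\to0$.

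Summing over $\zeta$ proves (12). Each $\zeta$ is weakly continuous in $L^2$ and has continuous norm by (14). So it is strongly continuous. ∎

## 4. An explicit approximate solution

**Lemma 4.** *For $0\le m\le p$ and $\nu=p+1-m$, we have $(w_m,\varphi_m)\in C^1([1,\infty);Z^\nu)$ and*
$$\|w_m\|_{k+\nu}+t\|\partial_tw_m\|_{k+\nu}\le Ae_m,\qquad|\varphi_m|_{\ell+\nu}\le Ate_{m+1}.$$
*For fixed $t$, the map $w_+\mapsto(W(t),\phi(t))$ is continuous from $H^{k+p}$ to $Z^0$.*

*Proof.* For $m=0$, use $\varphi_0=h_0\,g(w_+,w_+)$ and (9). Let $m\ge1$ and argue by induction, using Lemma 1(a).

By (7), each term in the first integrand of (2) is bounded in $H^{k+\nu}$ by $A\tau^{-1}e_{j+1}e_{j'}\le A\tau^{-1}e_m$. Lemma 1(b) gives the bound on $w_m$.

By (8) and (9), the terms in the second integrand are bounded in $Y^{\ell+\nu}$ by $Ae_{j+1}e_{j'+1}$ with $j+j'=m-1$, or by $A\tau^{-\gamma}e_je_{j'}$ with $j+j'=m$. Both are at most $Ae_1e_m$. Lemma 1(b) gives the bound on $\varphi_m$.

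The same induction with $\nu=p-m$ shows that $w_m(t)$ and $\varphi_m(t)$ are bounded real multilinear maps on $H^{k+p}$, evaluated at $(w_+,\dots,w_+)$. This gives the continuity. ∎

We now smooth the last amplitude. Put
$$\tilde w(t)=(S_{e_1(t)}-1)w_p(t),\qquad U_*=(w_*,\varphi_*)=(W+\tilde w,\ \phi),\qquad f=F(U_*)-\partial_tU_*.\tag{15}$$

**Lemma 5.** *We have $U_*\in C([1,\infty);Z^1)$, $f\in C([1,\infty);Z^0)$, and*
$$\|\tilde w\|_k\le Ae_{p+1},\qquad\|w_*\|_{k+2}\le A,\qquad|\varphi_*|_{\ell+1}\le Ate_1,$$
$$\|f_1\|_k\le At^{-1}e_{p+1},\qquad|f_2|_\ell\le Ae_1e_{p+1}.$$

*Proof.* The symbol of $S_\varepsilon$ is a Schwartz function of $\varepsilon\xi$ that equals one at the origin. Hence, for $0<\varepsilon\le1$,
$$\varepsilon^{-1}\|(S_\varepsilon-1)v\|_k+\|\partial_\varepsilon S_\varepsilon v\|_k+\varepsilon\|S_\varepsilon v\|_{k+2}\lesssim\|v\|_{k+1}.$$
Together with Lemma 4 and $|e_1'|\le e_1/t$, this gives
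$$\|\tilde w\|_k+t\|\partial_t\tilde w\|_k+e_1\|\tilde w\|_{k+1}\le Ae_1e_p\le Ae_{p+1}.\tag{16}$$

If $p\ge1$, then $w_0,\dots,w_{p-1}$ are bounded in $H^{k+2}$, and $\|S_{e_1}w_p\|_{k+2}\le Ae_p/e_1\le A$. If $p=0$, then $w_*=S_{e_1}w_+$ and $K=k+2$. In both cases $\|w_*\|_{k+2}\le A$. The bound on $\varphi_*$ is contained in Lemma 4.

By (2), with $0\le j,j'\le p$ in all sums,
$$\begin{aligned}
f_1&=t^{-2}\Big(\tfrac i2\Delta w_*+B_\phi\tilde w+\sum_{j+j'\ge p}B_{\varphi_j}w_{j'}\Big)-\partial_t\tilde w,\\
f_2&=\frac1{2t^2}\sum_{j+j'\ge p}\nabla\varphi_j\cdot\nabla\varphi_{j'}+t^{-\gamma}\Big(g(\tilde w,2W+\tilde w)+\sum_{j+j'\ge p+1}g(w_j,w_{j'})\Big).
\end{aligned}$$
Each term is continuous in $t$. Apply (7)–(9) with $\nu=0$, together with Lemma 4, (16) and Lemma 1(a). Since $t^{-1}\le e_{p+1}$ and $t^{-\gamma}\le e_1$, we get
$$\begin{aligned}
\|f_1\|_k&\le At^{-1}\Big(t^{-1}+e_{p+1}+\sum_{j+j'\ge p}e_{j+1}e_{j'}\Big)\le At^{-1}e_{p+1},\\
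|f_2|_\ell&\le A\sum_{j+j'\ge p}e_{j+1}e_{j'+1}+At^{-\gamma}e_{p+1}\le Ae_1e_{p+1}.
\end{aligned}$$
∎

## 5. Existence

Take $U_*$ and $f$ from (15). Then $U_*+R$ solves (S) exactly when $R$ solves (11) with $\varepsilon=0$.

For $0<\varepsilon<1$, Lemma 2 shows that the right side of (11) is a bounded quadratic polynomial on $Z^0$, continuous in $t$. Solve this ordinary differential equation backward from $R(1/\varepsilon)=0$. The solution $R_\varepsilon=(q,\psi)$ continues as long as $y=\|q\|_k$ and $z=|\psi|_\ell$ stay bounded.

**The bootstrap.** Suppose that on an interval $[t_1,1/\varepsilon]$, with $t_1\ge1$, the solution exists and
$$z\le te_{p+1}.\tag{17}$$
This says that the phase error obeys the same kind of bound as $\varphi_p$, the last term of the expansion.

In Lemma 3 with $\nu=0$, we then have $b\le Ate_1$ and $c\le A+y$. The first inequality in (12) becomes
$$|y'|\le At^{-1}e_1y+At^{-1}e_{p+1}.$$
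By (6) and Lemma 1(b), $y\le Ae_{p+1}$. The second inequality in (12) now becomes
$$|z'|\le At^{-1}e_1z+Ae_1e_{p+1}.$$
Using (6) again, we have proved
$$y\le Ae_{p+1},\qquad z\le AP.\tag{18}$$

By Lemma 1(c), it follows that $z\le A_0\kappa^{-1}h(t)\cdot te_{p+1}$, where $A_0$ is independent of $t_1$ and $\varepsilon$. We may take $A_0\ge p+1\ge\kappa$. Define $T$ by
$$2A_0\kappa^{-1}h(T)=1.$$
Since $h$ decreases to zero and $h(2)\ge1/2$, this defines $T\ge2$. For $t\ge T$ we have improved (17) by a factor $1/2$. By continuity, if $\varepsilon<1/T$, then $R_\varepsilon$ exists on all of $[T,1/\varepsilon]$ and satisfies (17) and (18) there.

**The limit $\varepsilon\to0$.** On compact time intervals, $R_\varepsilon$ is uniformly bounded in $Z^0$. Since $k\ge2$, equation (11) bounds $\partial_tR_\varepsilon$ uniformly in $L^2\times L^\infty$. By Rellich's theorem, Arzelà–Ascoli and interpolation, a subsequence converges to some $R$ in $H^1_{\rm loc}\times H^2_{\rm loc}$, locally uniformly in $t$. The uniform bounds show that $S_\varepsilon R_\varepsilon$ has the same limit. By weak lower semicontinuity, $R$ satisfies (17) and (18) on $[T,\infty)$.

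We pass to the limit in (11) in the sense of distributions. The local terms of $G$ are linear, or are products of two factors that converge in $L^2_{\rm loc}$. In the nonlocal term, the densities are bounded in $L^1$ and converge in $L^1_{\rm loc}$. This suffices, because $\omega^{\mu-n}$ maps test functions to continuous functions vanishing at infinity.

Thus $R$ solves (11) with $\varepsilon=0$, and Lemma 3 gives $R\in C([T,\infty);Z^0)$. So $(w,\varphi)=U_*+R$ solves (S). By Lemmas 4 and 5, (17) and (18),
$$\|w-W\|_k\le Ae_{p+1},\qquad\|w-w_+\|_k\le Ae_1,\qquad|\varphi-\phi|_\ell\le AP,\qquad|\varphi|_\ell\le Ate_1.\tag{19}$$
For $t\ge2$ we have $te_1\lesssim h_0$ and $P\lesssim P_p$. By (5), $h_0e_{p+1}\le te_1e_{p+1}\to0$. This proves (3), (4) and the estimates in (i).

By (10), $u=MDe^{-i\varphi}w$ belongs to $\mathcal X^k([T,\infty))$. The substitution leading from (S) to (H) is legitimate, because $w\in C(H^2)\cap C^1(L^2)$ and $\varphi\in C(W^{2,\infty})\cap C^1(L^\infty)$.

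## 6. Uniqueness and continuity

Consider two solutions of (S) in the class (3). In this section, $C$ may depend on $\gamma$ and on their bounds in (3). Let $y$ and $z$ be the norms of the differences of their amplitudes in $H^{k-1}$ and of their phases in $Y^{\ell-1}$.

Apply Lemma 3 with $\nu=-1$, $\varepsilon=0$, $f=0$, and with one of the two solutions as $U_*$. It gives
$$|y'|\le C(t^{-1}e_1y+t^{-2}z),\qquad|z'|\le C(t^{-1}e_1z+t^{-\gamma}y).\tag{20}$$
Since $(p+2)\gamma>1$, we can choose $\theta$ with
$$1-\gamma<\theta<\min(1,(p+1)\gamma).$$
Put $E=t^\theta y+z$. The weight $t^\theta$ is increasing, so
$$-E'\le t^\theta|y'|+|z'|\le C\big(t^{-1}e_1+t^{\theta-2}+t^{-\gamma-\theta}\big)E.$$
The coefficient is integrable on $[1,\infty)$. Hence
$$E(t)\le CE(t_0)\qquad\text{for }T\le t\le t_0.\tag{21}$$

**Uniqueness.** If both solutions satisfy (4), then $y,z\to0$. The first inequality in (20), together with (6), gives $y=O(1/t)$. So $E(t_0)\to0$ as $t_0\to\infty$, and (21) gives $E\equiv0$. This completes the proof of (i).

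**Continuity.** Under the hypotheses of (iii), interpolation gives $w_+^N\to w_+$ in $H^{k+p}$. By Lemma 4, the profiles converge in $Z^0$ at each fixed time $t_0$.

Let $E_N$ be the quantity $E$ for the solutions with data $w_+^N$ and $w_+$. By (19), the constant in (21) is independent of $N$. For $t_0\ge\max I$, (19) and (21) give
$$\limsup_{N\to\infty}\ \sup_IE_N\le CA\big(t_0^\theta e_{p+1}(t_0)+P(t_0)\big).$$
The right side tends to zero as $t_0\to\infty$, by (5) and the choice of $\theta$.

Therefore $e^{-i\varphi^N}w^N\to e^{-i\varphi}w$ in $C(I;L^2)$. By (10) and (19), this sequence is bounded in $C(I;H^k)$. So it converges in $C(I;H^s)$ for $s<k$, weak-$*$ in $L^\infty(I;H^k)$, and weakly in $H^k$ at each time. This is (iii).

## 7. Asymptotics and injectivity

Let $v=e^{-i\varphi}w$, so that $u=MDv$. By (10), (19) and Lemma 1(c),
$$\|e^{i\phi}v-w_+\|_k\le\|(e^{i(\phi-\varphi)}-1)w\|_k+\|w-w_+\|_k\le AP(1+P)^{k-1}\le A'P_p.\tag{22}$$
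The last step uses $P\le P(1)\lesssim\kappa^{-1}$. This proves (iv). Part (v) follows from (22), the embedding $H^k\subset L^r$, and the identity $\|MDq\|_{L^r}=t^{-\sigma}\|q\|_{L^r}$.

For (ii), we first show that $\phi$ depends only on $|w_+|$. Put $\rho_m=\sum_{j+j'=m}w_j\bar w_{j'}$. The identity $\bar qB_\varphi w+wB_\varphi\bar q=\operatorname{div}(w\bar q\,\nabla\varphi)$ and (2) give, for $1\le m\le p$,
$$\partial_t\rho_m=t^{-2}\sum_{j+j'=m-1}\operatorname{div}(\rho_{j'}\nabla\varphi_j).$$
Also $\rho_m(t)\to0$ in $L^1$ as $t\to\infty$, by Lemma 4. The amplitudes enter the formula for $\varphi_m$ only through $\sum_{j+j'=m}g(w_j,w_{j'})=\lambda\omega^{\mu-n}\rho_m$. So $\rho_0=|w_+|^2$ determines $\varphi_0,\rho_1,\varphi_1,\dots,\varphi_p$ in turn.

By (22), $u$ determines $|w_+|=\lim_{t\to\infty}|v(t)|$ in $L^2$. Hence it determines $\phi$, and then $w_+=\lim_{t\to\infty}e^{i\phi}v$. This proves (ii) and completes the proof of the theorem. ∎

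**Remark on (7.14) of [GV2].** Let $\gamma\le1/2$, so that $p\ge1$. By (2), Lemma 4 and (19),
$$w-w_+=-h\,B_{g(w_+,w_+)}w_++O(e_2)\quad\text{in }H^k.$$
Here $e_2=o(h)$, and $h_0h$ does not tend to zero. So the condition $h_0\|w-w_+\|_{k-1}\to0$ would force $B_{g(w_+,w_+)}w_+=0$. For $\lambda\ne0$ and $w_+=e^{-|x|^2}$, that function is nonzero at $x=0$. By uniqueness, no other solution can meet the printed conditions. This is why $w_+$ must be read as $W$ there.
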